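\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\gap}{\mathtt{gap}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Critical 2D Potts dynamics on the torus]{Short proofs of mixing bounds for critical 2D Potts models on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit Glauber and Swendsen--Wang dynamics for the critical $q$-state Potts model on the $n\times n$ torus. Gheissari and Lubetzky proved that the inverse spectral gap is at most polynomial in $n$ for $q=3$, at most $n^{O(\log n)}$ for $q=4$, and exponentially large at phase coexistence for $q>4$.

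Here we give short proofs of all three bounds. A single argument treats $q=3$ and $q=4$, and it improves the bound at $q=4$ to a polynomial. It lets blocks grow slightly whenever they are split, so that no crossing estimate near a boundary is needed. For $q>4$, the bottleneck is the event that every random-cluster component is small.
\end{abstract}

\maketitle

\section{Introduction}

The $q$-state Potts model at inverse temperature $\beta$ is a random coloring of the vertices of a graph with $q$ colors, where each monochromatic edge contributes a factor $e^\beta$ to the weight. The random cluster (FK) model is a random set of edges, where each edge contributes a factor $p/(1-p)$ and each connected component a factor $q$. For integer $q$ and $p=1-e^{-\beta}$, coloring the FK components independently and uniformly produces the Potts model. On $\Z^2$ the models are critical at $\beta_c=\log(1+\sqrt q)$ and $p_c=\sqrt q/(1+\sqrt q)$~\cite{BD}. The transition is continuous for $1\le q\le4$~\cite{DST} and discontinuous for $q>4$~\cite{DGHMT}.

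Each model has a local Markov chain, heat-bath Glauber dynamics. Each also has a chain that acts on entire clusters: Swendsen--Wang dynamics for the Potts model and Chayes--Machta dynamics for the FK model (see~\S\ref{sec:dynamics}). Their speed of convergence is measured by the spectral gap, written $\gap$.

Gheissari and Lubetzky~\cite[Theorems~1 and~2]{GL} showed that, on the torus, the critical behavior of these four chains reflects the order of the transition. They obtained $\gap^{-1}\lesssim n^{c_1}$ for $q=3$ and $\gap^{-1}\lesssim n^{c_2\log n}$ for $q=4$, as against $\gap^{-1}\gtrsim e^{cn}$ at phase coexistence. We give simpler proofs of these results, the first of them in a stronger form.

\begin{maintheorem}\label{thm:fast}
There is an absolute constant $c>0$ such that, for $q=3$ and for $q=4$, the bound
\[ \gap^{-1}\lesssim n^{c} \]
holds on $(\Z/n\Z)^2$ for Glauber and Swendsen--Wang dynamics of the critical Potts model, and for Glauber and Chayes--Machta dynamics of the critical FK model.
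\end{maintheorem}

\begin{maintheorem}\label{thm:slow}
Fix a real $q>4$ for which the critical free and wired FK measures $\pi^0_{\Z^2}$ and $\pi^1_{\Z^2}$ differ. For some $c=c(q)>0$, the bound
\[ \gap^{-1}\gtrsim e^{cn} \]
holds on $(\Z/n\Z)^2$ for Glauber and Chayes--Machta dynamics of the critical FK model and, if $q$ is an integer, for Glauber and Swendsen--Wang dynamics of the critical Potts model.
\end{maintheorem}

\begin{remark}
By~\cite{DGHMT}, every $q>4$ satisfies the hypothesis of Theorem~\ref{thm:slow}. Our subject is the critical torus. The further results of~\cite{GL}, among them the bounds for boxes with boundary conditions and for $\beta>\beta_c$, are not treated here.
\end{remark}

The upper bounds of~\cite{GL} come from repeatedly splitting a box with frozen boundary spins into two overlapping blocks. Each split needs a dual crossing that reaches the frozen boundary. For $q=3$ this is supplied by a Russo--Seymour--Welsh (RSW) estimate valid up to the boundary~\cite[Theorem~7]{DST}. For $q=4$ that estimate is expected to fail. It is replaced by a multi-scale gluing construction, which loses a polynomial factor at each of order $\log n$ splits. An additional reduction, from~\cite{LS}, leads from boxes through cylinders to the torus.

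We compare a block with two smaller blocks that are allowed to \emph{protrude} from it (Proposition~\ref{prop:split}). The protruding parts are used to surround the block by closed edges. The enclosed region then has free boundary, which can only help dual crossings. The one input on the critical model is therefore the RSW bound for an annulus, the same for $q=3$ and $q=4$. Each split costs a constant, and the torus is just the largest block.

The lower bound of~\cite{GL} uses a bottleneck made of six winding loops. For each pivotal edge one selects a fundamental domain, exposes a circuit and reroutes a loop; an RSW theorem on the torus controls the mass of the complement. We use the event that all clusters have diameter at most about $n/5$. Its mass is at most $1/q$ by Euler's formula, and the rate of escape from it is bounded by one application of the FKG inequality.

\subsection{Related work}
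Polynomial mixing at criticality was proved for $q=2$ by Lubetzky and Sly~\cite{LS}, who combined RSW estimates with the bisection method presented in Martinelli's lectures~\cite{Ma}. Their argument is the basis of the upper bounds in~\cite{GL}. For FK dynamics with real $1<q\le4$, the bound $n^{O(\log n)}$ was obtained in~\cite{GL2}. We know of no earlier polynomial bound at $q=4$.

We retain from these works the bisection and the coupling in Lemma~\ref{lem:free}, a version of the one in~\cite{LS,GL} (see also Alexander~\cite{Al}). What we add is the use of enlarged blocks to reduce to a free boundary. The step that achieves this, Lemma~\ref{lem:restrict}, is similar in spirit to the constrained two-block inequality of Cancrini, Martinelli, Roberto and Toninelli~\cite{CMRT}.

Slow mixing at the transition point was first shown for large $q$, by contour methods, in~\cite{BCFKTVV,BCT}. The idea of exposing a planar region and then removing the conditioning on the bottleneck by FKG is due to~\cite{GL}; our change is the choice of bottleneck. The resulting Lemma~\ref{lem:arm} is akin to the spatial mixing within a phase studied by Gheissari and Sinclair~\cite{GS}. The use of Euler's formula for FK duality on the torus is standard; see~\cite{BD}.

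\section{Preliminaries}

We fix notation and state the results that we quote; the standard facts on the FK model can be found in~\cite[Chapters~1, 3 and~4]{Gr}. All models are critical, and $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $q$. Since every chain considered has a positive gap, we may assume that $n$ is large.

Let $(V,E)$ be the torus $(\Z/n\Z)^2$ and let $d$ be its $\ell^\infty$ distance. A set of vertices is identified with the subgraph it induces. Put
\[ A^r=\{v:d(v,A)\le r\},\qquad \Lambda_r(x)=\{x\}^r,\qquad \partial\Lambda_r(x)=\{v:d(v,x)=r\}. \]
Every box $\Lambda_r(x)$ below has $2r+1<n$, so it is a copy of $\Lambda_r=[-r,r]^2\cap\Z^2$. An $a\times b$ \emph{rectangle} is the image in $V$ of a block of $\Z^2$ with $a$ columns and $b$ rows, and may wrap around the torus. In particular, $V$ is a square of side $n$.

\subsection{Potts and random cluster (FK) models}
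For $U\subset V$ and integer $q$, the Potts measure $\mu_U$ with free boundary gives $\sigma\in\{1,\dots,q\}^U$ a weight $1+\sqrt q$ for each monochromatic edge of $U$. We write $\sigma_K$ for the restriction of $\sigma$ to $K$.

An FK configuration $\omega$ is a set of edges, called open. Its clusters are its connected components, isolated vertices included, and $\leftrightarrow$ denotes connection by an open path. For real $q\ge1$ and $K\subset U$, the FK measure on $U$ with $K$ wired is
\[ \pi_U^K(\omega)\propto q^{|\omega|/2+k_K(\omega)}, \]
where $k_K$ counts the clusters disjoint from $K$. Edges not within $U$ are regarded as closed. We omit $K$ when it is empty and omit $U$ when $U=V$.

\subsubsection*{FKG inequality and monotonicity}
Under $\pi_U^K$, decreasing events are positively correlated. This remains true given the states of any set of edges, and the conditional law is stochastically increasing in those states. Among boundary conditions on a subgraph, free is the smallest and wired the largest. In particular, the free measure on a finite subgraph of $\Z^2$ is dominated by $\pi^0_{\Z^2}$.

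\subsubsection*{Edwards--Sokal coupling}
For integer $q$, the measure
\[ \nu_U(\sigma,\omega)\propto q^{|\omega|/2}\,\one\{\sigma\text{ is constant on each cluster of }\omega\} \]
has marginals $\mu_U$ and $\pi_U$. Summing over the spins outside $K$ gives
\begin{equation}\label{eq:pin}
\nu_U(\omega\in\cdot\mid\sigma_K=\tau)=\pi_U^K(\,\cdot\mid F_\tau),
\end{equation}
where $F_\tau$ is the \emph{decreasing} event that no open path joins two vertices of $K$ with different colors in $\tau$.

\subsubsection*{Free regions}
For $W\subset V$, let $\cU_W$ be the union of the clusters contained in $W$. The event $\{\cU_W=U\}$ does not depend on the edges within $U$, and it forces every edge between $U$ and $V\setminus U$ to be closed. The weights therefore factorize on this event, which gives the following form of the domain Markov property.

\begin{fact}\label{fact:free}
Under $\pi$, given $\cU_W=U$ and the states of all edges not within $U$, the edges within $U$ have law $\pi_U$. Under $\nu$, given $\cU_W=U$ and $\sigma_{V\setminus U}$, the spins in $U$ have law $\mu_U$.
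\end{fact}

\subsubsection*{The FK phase transition}
We use one equilibrium estimate in each regime, both due to Duminil-Copin, Sidoravicius and Tassion.

\begin{theorem}[\cite{DST}]\label{thm:DST}
The critical FK model on $\Z^2$ has the following properties.
\begin{enumerate}
\item[(a)] If $1\le q\le4$, there is $\delta=\delta(q)\in(0,1)$ such that, for all $s\ge1$, the wired measure on $\Lambda_{2s}$ gives probability at least $\delta$ to $\{\Lambda_s\nleftrightarrow\partial\Lambda_{2s}\}$.
\item[(b)] If $q\ge1$ and $\pi^0_{\Z^2}\ne\pi^1_{\Z^2}$, there is $\gamma=\gamma(q)>0$ such that $\pi^0_{\Z^2}(0\leftrightarrow\partial\Lambda_r)\le e^{-\gamma r}$ for all $r\ge1$.
\end{enumerate}
\end{theorem}

Part~(a) is the RSW bound for a circuit in an annulus~\cite[Theorems~3 and~4, Proposition~2]{DST}, applied to the dual configuration. Part~(b) is contained in~\cite[Theorem~3]{DST}.

\subsection{Dynamics and spectral gaps}\label{sec:dynamics}
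Glauber dynamics resamples each spin (in the FK model, each edge) at rate one from its conditional law given all the others. A Swendsen--Wang step samples $\omega$ given $\sigma$ under $\nu$, and then a new $\sigma$ given $\omega$. A Chayes--Machta step activates each cluster independently with probability $1/q$, and resamples the edges between active vertices as independent $\mathrm{Bernoulli}(p_c)$ variables.

A chain with rates or transition probabilities $R$, reversible for a measure $\lambda$, has
\begin{equation}\label{eq:gap}
\gap=\inf_{f\text{ nonconstant}}\frac{\cE(f,f)}{\Var_\lambda(f)},\qquad
\cE(f,f)=\frac12\sum_{a,b}\lambda(a)R(a,b)\big(f(a)-f(b)\big)^2 .
\end{equation}

\subsubsection*{Spectral gap comparisons}
As in~\cite{GL}, we pass between the four chains by general inequalities of Ullrich, extended to Chayes--Machta dynamics by Blanca and Sinclair.

\begin{theorem}[{\cite{Ul1,Ul2}, \cite[\S5]{BS}}]\label{thm:compare}
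On the torus, let $\gap_{\mathrm P}$ and $\gap_{\mathrm{FK}}$ be the gaps of the two Glauber dynamics in discrete time, that is, the continuous-time gaps divided by $|V|$ and $|E|$ respectively. For integer $q\ge2$, the Swendsen--Wang gap satisfies
\[ \gap_{\mathrm P}\lesssim\gap_{\mathrm{SW}},\qquad
\gap_{\mathrm{FK}}\lesssim\gap_{\mathrm{SW}}\lesssim|E|\log|E|\;\gap_{\mathrm{FK}} . \]
For real $q>1$, the last two inequalities hold with the Chayes--Machta gap in place of $\gap_{\mathrm{SW}}$.
\end{theorem}

Polynomial factors do not affect our statements. It thus suffices to prove Theorem~\ref{thm:fast} for Potts Glauber dynamics and Theorem~\ref{thm:slow} for FK Glauber dynamics, both in continuous time.

\section{Polynomial mixing at a continuous phase transition}

In this section $q\in\{3,4\}$, and $\|\cdot\|$ is the norm of $L^2(\nu)$. For a function $f$ of the spins and $A\subset V$, put
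\[ P_Af=\mu(f\mid\sigma_{V\setminus A}),\qquad [f]_A=\|f-P_Af\| . \]
The operator $P_A$ is the orthogonal projection of $L^2(\mu)$ onto the functions that do not depend on $\sigma_A$. Hence $[f]_A$ is the distance from $f$ to that space, and it increases with $A$. Moreover,
\[ \Var_\mu(f)=[f]_V^2,\qquad \cE(f,f)=\sum_{v\in V}[f]_{\{v\}}^2 . \]

\subsection{A recursion with enlarged blocks}
The following inequality is the main step.

\begin{proposition}\label{prop:split}
There is an absolute constant $C\ge1$ with the following property. Let $2\le s\le n/100$ be an integer, and let $A=A_1\cup A_2$ lie in a square of side $190s$. Then every function $f$ of the spins satisfies
\[ [f]_A\le C\big([f]_{A_1^{5s}}+[f]_{A_2^{5s}}\big). \]
\end{proposition}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:fast}}}]
Fix $f$, and let $m(\ell)$ be the maximum of $[f]_A$ over squares $A$ of side at most $\ell$. For an integer $200\le\ell\le n$, take $s=\lfloor\ell/100\rfloor$, so that $\ell+10s\le160s$. Apply Proposition~\ref{prop:split} to the left and right halves of a square of side $\ell$. Then apply it to the top and bottom halves of each of the two enlarged rectangles. The four resulting rectangles have sides at most $\lceil\ell/2\rceil+20s\le3\ell/4$. Hence
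\[ m(\ell)\le4C^2\,m(\lfloor3\ell/4\rfloor), \]
and iterating gives $[f]_V=m(n)\le(4C^2)^{\log_{4/3}n}\,m(200)$.

For squares $A$ of side at most $200$, the laws $\mu(\sigma_A\in\cdot\mid\sigma_{V\setminus A})$ form, up to translation, a finite family that does not depend on $n$. Glauber dynamics is irreducible for each of them. Averaging their Poincar\'e inequalities over $\sigma_{V\setminus A}$ gives $m(200)^2\lesssim\cE(f,f)$. Thus $\Var_\mu(f)\lesssim n^c\,\cE(f,f)$ with $c=2\log_{4/3}(4C^2)$.
\end{proof}

\subsection{Two consequences of the annulus estimate}
Fix $s$ as in Proposition~\ref{prop:split}, and define the decreasing events
\[ D_x=\{\Lambda_s(x)\nleftrightarrow\partial\Lambda_{2s}(x)\},\qquad x\in V. \]
By Theorem~\ref{thm:DST}(a) and monotonicity, for all $K\subset U\subset V$,
\begin{equation}\label{eq:annulus}
\pi_U^K(D_x)\ge\pi^K(D_x)\ge\delta\qquad\text{if }K\cap\Lambda_{2s}(x)=\emptyset .
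\end{equation}

Let $N=200^2$. If $X$ lies in a square of side $200s$, cut the square into $N$ squares of side $s$, and choose a point of $X$ in each one that meets $X$. Call the chosen set a \emph{net} of $X$, and let $D(X)$ be the intersection of the events $D_x$ over the net. Every point of $X$ is within distance $s$ of the net, so
\begin{equation}\label{eq:net}
\text{on $D(X)$, no open path joins $X$ to a vertex $v$ with $d(v,X)\ge2s$.}
\end{equation}

The first lemma says that, under a free boundary of any shape, distant sets of spins cannot be too strongly correlated.

\begin{lemma}\label{lem:free}
Let $U$ lie in a square of side $200s$, and let $K,L\subset U$ satisfy $d(K,L)>2s$. If $g_1$ is a function of $\sigma_K$ and $g_2$ is a function of $\sigma_L$, then
\[ \Var_{\mu_U}(g_1)\le\delta^{-N}\mu_U\big((g_1-g_2)^2\big). \]
\end{lemma}

\begin{proof}
Fix a coloring $\tau$ of $K$. We sample $(\sigma,\omega)\sim\nu_U(\cdot\mid\sigma_K=\tau)$ together with $\bar\omega\sim\pi_U^K$, one edge at a time. At each step, take the first unrevealed edge of $U$ with an endpoint that lies in $K$ or is joined to $K$ by revealed $\bar\omega$-open edges. Using a common uniform variable, sample its state in each configuration given the states already revealed in that configuration. The inequality $\omega\le\bar\omega$ persists throughout. Indeed, by~\eqref{eq:pin} both conditional laws derive from $\pi_U^K$, and that of $\omega$ is conditioned on smaller states and on a decreasing event.

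The procedure stops when the revealed edges are exactly those meeting $\cC$, the union of the $\bar\omega$-clusters that meet $K$. All edges from $\cC$ to $U\setminus\cC$ are then closed in $\bar\omega$, hence in $\omega$. So when we complete $(\sigma,\omega)$ according to its conditional law, the spins in $U\setminus\cC$ have law $\mu_{U\setminus\cC}$. It follows that
\[ \mu_U(\sigma_L=\eta\mid\sigma_K=\tau)\ \ge\ \rho(\eta):=\sum_{J\subset U\setminus L}\pi_U^K(\cC=J)\,\mu_{U\setminus J}(\sigma_L=\eta). \]
The measure $\rho$ does not depend on $\tau$. By~\eqref{eq:net}, FKG and~\eqref{eq:annulus}, its total mass is $\pi_U^K(K\nleftrightarrow L)\ge\pi_U^K(D(L))\ge\delta^N$. Therefore
\[ \mu_U\big((g_1-g_2)^2\big)\ge\sum_\eta\rho(\eta)\sum_\tau\mu_U(\sigma_K=\tau)\big(g_1(\tau)-g_2(\eta)\big)^2\ge\delta^N\Var_{\mu_U}(g_1), \]
since each inner sum is at least $\Var_{\mu_U}(g_1)$.
\end{proof}

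The second lemma says that a function which depends little on each box around $X$ has a fixed fraction of its norm on the event $D(X)$.

\begin{lemma}\label{lem:restrict}
Let $X$ lie in a square of side $200s$ and let $\Delta\ge0$. If $h$ is a function of the spins with $[h]_{\Lambda_{2s}(x)}\le\Delta$ for all $x\in X$, then
\[ \|h\|\le\delta^{-N/2}\big(\|h\one_{D(X)}\|+2N\Delta\big). \]
\end{lemma}

\begin{proof}
Let $x\in X$, put $K=V\setminus\Lambda_{2s}(x)$, and let $G$ be any decreasing FK event. For each coloring $\tau$ of $K$ the event $G\cap F_\tau$ is decreasing, so FKG and~\eqref{eq:annulus} give $\pi^K(G\cap F_\tau\cap D_x)\ge\delta\,\pi^K(G\cap F_\tau)$. By~\eqref{eq:pin}, this means
\[ \nu(G\cap D_x\mid\sigma_K)\ge\delta\,\nu(G\mid\sigma_K). \]
The function $h'=P_{\Lambda_{2s}(x)}h$ depends only on $\sigma_K$, so $\|h'\one_G\|\le\delta^{-1/2}\|h'\one_{G\cap D_x}\|$. Since $\|h-h'\|\le\Delta$, we obtain
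\[ \|h\one_G\|\le\delta^{-1/2}\big(\|h\one_{G\cap D_x}\|+2\Delta\big). \]
Start with $G$ equal to the whole space, and apply this inequality successively to the at most $N$ points of the net.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:split}}
For $i=1,2$, let $B_i=A_i^{5s}$ and $g_i=P_{B_i}f$. Put
\[ \Delta=\|g_1-g_2\|\le[f]_{B_1}+[f]_{B_2},\qquad h=g_1-P_Ag_1 . \]
Since $[f]_A\le\|f-P_Ag_1\|\le[f]_{B_1}+\|h\|$, it suffices to prove $\|h\|\lesssim\Delta$. Let
\[ W=A^{3s},\qquad X=\{x:d(x,A)=3s\}. \]
Both sets lie in a square of side $200s$. (If $X$ is empty, as it is when $A=V$, then $D(X)$ is the whole space.) As $W=A_1^{3s}\cup A_2^{3s}$,
\begin{equation}\label{eq:cover}
\text{for each $x\in W$, the box $\Lambda_{2s}(x)$ is contained in $B_1$ or in $B_2$.}
\end{equation}

\smallskip\noindent\emph{Step 1: restricting to $D(X)$.}
Let $Q=\Lambda_{2s}(x)$ with $x\in X$. By~\eqref{eq:cover}, one of $g_1,g_2$ does not depend on $\sigma_Q$, so $[g_1]_Q\le\Delta$. Since $d(A,Q)\ge s\ge2$, the colorings $\sigma_A$ and $\sigma_Q$ are independent given the remaining spins, and hence $P_A$ and $P_Q$ commute. Thus
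\[ [h]_Q=\|(I-P_A)(I-P_Q)g_1\|\le[g_1]_Q\le\Delta, \]
and Lemma~\ref{lem:restrict} gives
\begin{equation}\label{eq:step1}
\|h\|\le\delta^{-N/2}\big(\|h\one_{D(X)}\|+2N\Delta\big).
\end{equation}

\smallskip\noindent\emph{Step 2: passing to a free region.}
A path from $A^1$ that leaves $W$ must visit $X$, and $d(A^1,X)\ge3s-1\ge2s$. So by~\eqref{eq:net}, the event $D(X)$ implies $A^1\subset\cU_W$.

Condition on $\cU_W=U$, where $A^1\subset U\subset W$, and on $\sigma_{V\setminus U}$. Then $g_1,g_2,h$ become functions of $\sigma_U$, which has law $\mu_U$ by Fact~\ref{fact:free}. Since $U$ contains $A$ and all its neighbors, the law of $\sigma_A$ given the other spins is the same under $\mu_U$ as under $\mu$. Hence $P_A$ is also a conditional expectation for $\mu_U$, and $\mu_U(h^2)\le\Var_{\mu_U}(g_1)$.

Now $g_1$ depends only on the spins in $K=U\setminus B_1$, and $g_2$ only on those in $L=U\setminus B_2$. For $x\in L$, \eqref{eq:cover} forces $\Lambda_{2s}(x)\subset B_1$, so $d(K,L)>2s$. Lemma~\ref{lem:free} yields
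\[ \mu_U(h^2)\le\delta^{-N}\mu_U\big((g_1-g_2)^2\big). \]
Averaging over the conditioning, we get
\[ \|h\one_{D(X)}\|^2\le\big\|h\one_{\{A^1\subset\,\cU_W\}}\big\|^2\le\delta^{-N}\Delta^2 . \]
Together with~\eqref{eq:step1}, this shows that $\|h\|\le(2N+1)\delta^{-N}\Delta$. \qed

\section{Exponential slowdown at a discontinuous phase transition}

Let $q>4$ be as in Theorem~\ref{thm:slow}, and let $r=\lfloor n/10\rfloor$. Our bottleneck is the decreasing event
\[ S=\{\omega:\text{every cluster of $\omega$ has $d$-diameter at most }2r\}. \]
For $x\in V$, let $\cA_x=\{x\leftrightarrow\partial\Lambda_r(x)\}$.

\subsection*{Proof idea}
The dynamics can leave $S$ only by merging two clusters, one of which already has diameter at least $r$. On $S$, every cluster lies in a planar region with free boundary, where long connections are exponentially unlikely. Conditioning on $S$ makes them less likely still.

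\begin{lemma}\label{lem:mass}
We have $\pi(S)\le1/q$.
\end{lemma}

\begin{proof}
Let $\omega^*$ consist of the duals of the closed edges of $\omega$, shifted by $(\frac12,\frac12)$ so as to be a configuration on $(V,E)$. Then $|\omega^*|=2n^2-|\omega|$. If $\omega\in S$, each cluster lies in a box $\Lambda_{2r}(x)$, so every open cycle is contractible and Euler's formula takes its planar form
\[ k(\omega^*)-k(\omega)=|\omega|+1-n^2 . \]
(This holds for the empty configuration. As the edges of $\omega$ are opened one by one, each either merges two clusters, or closes a contractible cycle and splits a dual cluster in two.) Hence $|\omega^*|/2+k(\omega^*)=|\omega|/2+k(\omega)+1$, that is, $\pi(\omega^*)=q\,\pi(\omega)$. The map $\omega\mapsto\omega^*$ is injective, so summing over $\omega\in S$ gives $q\,\pi(S)\le1$.
\end{proof}

\begin{lemma}\label{lem:arm}
For every $x\in V$, we have $\pi(\cA_x\cap S)\le e^{-\gamma r}\pi(S)$.
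\end{lemma}

\begin{proof}
Let $W=\Lambda_{2r}(x)$, and let $\cF$ be generated by $\cU_W$ and the states of the edges not within $\cU_W$. Suppose that $\cU_W=U$ contains $x$. By Fact~\ref{fact:free}, the conditional law of the edges within $U$ is $\pi_U$. The event $\cA_x$ is then determined by these edges and is increasing in them, while $S$ is decreasing. So FKG gives
\[ \pi(\cA_x\cap S\mid\cF)\le\pi_U(\cA_x)\,\pi(S\mid\cF)\le e^{-\gamma r}\,\pi(S\mid\cF). \]
The last step uses Theorem~\ref{thm:DST}(b): as $U\subset W$ is a copy of a subgraph of $\Z^2$, the measure $\pi_U$ is dominated by $\pi^0_{\Z^2}$. If instead $x\notin\cU_W$, then $S$ fails, and both conditional probabilities vanish. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:slow}}}]
Since $S$ is decreasing, FK Glauber dynamics can leave it only by opening an edge $xy$. Suppose that $\omega\in S$ and $\omega\cup\{xy\}\notin S$. Then there are vertices $u\leftrightarrow x$ and $v\leftrightarrow y$ in $\omega$ with $d(u,v)\ge2r+1$. So $d(u,x)+d(v,y)\ge2r$, and $\omega\in\cA_x\cup\cA_y$. Each edge flips at rate at most one, so~\eqref{eq:gap} and Lemma~\ref{lem:arm} give
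\begin{align*}
\gap\cdot\pi(S)\big(1-\pi(S)\big)&\le\cE(\one_S,\one_S)\\
&\le\sum_{xy\in E}\big(\pi(\cA_x\cap S)+\pi(\cA_y\cap S)\big)\le4n^2e^{-\gamma r}\pi(S).
\end{align*}
The empty configuration belongs to $S$, so $\pi(S)>0$, and $\pi(S)\le\frac12$ by Lemma~\ref{lem:mass}. Hence $\gap\le8n^2e^{-\gamma\lfloor n/10\rfloor}$. Theorem~\ref{thm:compare} carries the exponential bound over to the other three chains.
\end{proof}

\end{document}
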